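\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bb}{\bar b}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}

\title[A short proof of the fusion rules]{A short proof of the fusion rules for the Drinfeld doubles of the generalised Taft algebras}
\author{Claude}
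\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16G20, 17B37, 18G65}
\keywords{Drinfeld double, Taft algebra, stable Green ring, string module, band module}

\begin{document}

\begin{abstract}
Erdmann, Green, Snashall and Taillefer determined the stable Green ring of the Drinfeld double of the dual of a generalised Taft algebra. We give a short proof of their whole multiplication table, starting from the list of indecomposable modules. All products of two modules of even length follow from one lifting criterion, which comes down to divisibility of polynomials in one variable.
\end{abstract}

\maketitle

\section*{Introduction}

The stable Green ring of a finite-dimensional Hopf algebra records how tensor products of modules decompose once projective summands are discarded. A natural family in which to compute it is that of the Drinfeld doubles $\D=\D(\Lambda_{n,d})$, where $d$ divides $n$ and $\Lambda_{n,d}$ is the dual of a generalised Taft algebra. These are tame relatives of the small quantum group of $\mathfrak{sl}_2$. Their non-projective indecomposable modules are the syzygies of simple modules, two families of string modules of even length, and the band modules.

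Erdmann, Green, Snashall and Taillefer classified these modules in \cite{EGST1} and completed the multiplication table in \cite[Table 1]{EGST2}. For $n=d$, the tensor products were decomposed by Chen, Mohammed and Sun \cite{CMS}, and the Green ring is studied in \cite{SMLC}. Kondo and Saito \cite{KS} solved the corresponding problem for restricted quantum $\mathfrak{sl}_2$. The difficulty lies with the modules of even length. In \cite{EGST2}, strings and bands are treated separately, by computing duals and dimensions of extension groups, comparing multiplicities in socles, and using inductions on the length, several of them along Auslander--Reiten sequences. That proof also draws on two tensor product formulas from \cite{EGST1} and on the fusion rules of two Hopf subalgebras.

We prove the same table without these ingredients. The only results about $\D$ that we quote are its presentation and the description of its blocks and modules, which is needed to state the table. The idea is as follows. After a reduction to the principal block, a module $E$ of even length maps onto the trivial module $\one$, with a kernel that is invertible in the stable category. For a second such module $F$, the product $F\ot E$ is therefore governed by a single map between two modules of the same length. Since the quiver is bipartite, this map is determined by its effect on tops. It is zero if all maps from the one-dimensional twists of $F$ to $\one$ lift to $E$, and invertible if no non-zero such map lifts. The two cases correspond to two polynomials of which one divides the other, or which are coprime.

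Several ideas are borrowed. Studying a tensor product through the action of a cohomology class is Carlson's method for his modules $L_\zeta$; see \cite{C} and \cite[Section 5.9]{B}. The reduction to the principal block, and exact sequences relating a module of even length to a simple module and a syzygy, appear in \cite{EGST2}. The stable equivalence in Proposition \ref{prop:translation} is \cite[Theorem 4.10]{EGST2}, and we adapt the argument given there for full faithfulness; in that paper the equivalence is deduced from fusion rules, whereas here it is used to prove them. The main new step is the test on tops in Lemma \ref{lemma:criterion}, together with its verification for all lengths and families at once in Lemma \ref{lemma:maps}.

Section \ref{sec:modules} lists the modules. Section \ref{sec:simple} deals with products in which one factor is simple, and Section \ref{sec:even} with products of two modules of even length. The table is stated and proved in Section \ref{sec:table} (Theorem \ref{thm:main}). Section \ref{sec:applications} recovers the endotrivial and algebraic modules.

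We fix integers $d\geq2$ and $m\geq1$ and put $n=md$. The field $k$ is algebraically closed of characteristic not dividing $n$ (see Remark \ref{rk:conventions}), and $q\in k$ is a primitive $d$-th root of unity. Modules are finite-dimensional left modules, $\ot=\ot_k$, and $\zz_n=\zz/n\zz$.

\section{Parametrisation of the modules}\label{sec:modules}

The material in the first two subsections comes from \cite[Sections 2 and 3, Appendix A]{EGST1}. We name the modules as in \cite{EGST2}.

\subsection{The algebra and its simple modules}

A $\D$-module is a $\zz_n$-graded vector space with operators $G$, $a$, $X$ of degrees $0$, $1$, $-1$ such that
\[
G^n=1,\quad a^d=X^d=0,\quad Ga=qaG,\quad GX=q^{-1}XG,\quad Xa-qaX=1-GK,
\]
where $K$ acts by $q^i$ in degree $i$. (Here $a$ is the sum of the arrows of $\Lambda_{n,d}$.) In a tensor product degrees add, and $G$, $a$, $X$ act by $G\ot G$, $1\ot a+a\ot K$, $1\ot X+X\ot G$. A vector has \emph{weight} $(u,i)\in\zz_d\times\zz_n$ if it has degree $i$ and $G$ acts on it by $q^{u+i}$.

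The universal module generated by a vector $x$ of weight $(u,i)$ with $Xx=0$ has basis $x,ax,\dots,a^{d-1}x$, and
\begin{equation}\label{eq:verma}
Xa^rx=(1+q+\dots+q^{r-1})(1-q^{u+2i+r-1})\,a^{r-1}x .
\end{equation}
Its top $L(u,i)$ is simple, of dimension $N\in\{1,\dots,d\}$ with $N\equiv1-u-2i\pmod d$, and is projective exactly when $N=d$. Every non-projective simple module has this form, and $\one=L(0,0)$.

Suppose that $N<d$ and put $\sigma_u(i)=i+N$, so that $\sigma_u^2(i)=i+d$. The universal module above is then called $M_2^+(u,i)$. Similarly, $M_2^-(u,i)$ is the universal module generated by a vector of weight $(u,i+N-1)$ killed by $a$. The module $M_2^\pm(u,i)$ has length two, top $L(u,i)$ and socle $L(u,\sigma_u^{\pm1}(i))$.

\subsection{Blocks and indecomposable modules}\label{subsec:list}

Let $L(u,i)$ be non-projective. The quiver of its block $\Bb_{u,i}$ has vertices $p\in\zz_{2m}$, corresponding to the modules $L(u,\sigma_u^p(i))$, and arrows $b\colon p\to p+1$ and $\bb\colon p\to p-1$. The relations are $b^2=\bb^2=b\bb-\bb b=0$. The arrows are chosen so that $\bb$ kills $M_2^+$ and $b$ kills $M_2^-$ at every vertex; this is automatic unless $m=1$. Each indecomposable projective in the block has length four, and its top and socle are isomorphic.

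As $(u,i)$ varies, the following representations give all non-projective indecomposable modules. In (b) and (c), the top lies at the even vertices, and the radical, which equals the socle, is the part at the odd vertices.
\begin{enumerate}[(a)]
\item The modules $\Omega^sL(u,i)$, for $s\in\zz$, of length $2|s|+1$. For $s\geq0$, the module $\Omega^{-s}L(u,i)$ is the zigzag with socle at the vertices $-s,-s+2,\dots,s$ and one generator between each two consecutive ones.
\item The string modules $M_{2\ell}^\pm(u,i)$, for $\ell\geq1$. The representation $M^+_{2\ell}(u,i)$ has basis $x_j,y_j$ $(0\leq j<\ell)$, with $x_j$ at the vertex $2j$, and $bx_j=y_j$, $\bb x_j=y_{j-1}$, where $y_{-1}=0$. To obtain $M^-_{2\ell}(u,i)$, negate the vertices and exchange $b$ and $\bb$.
\item The band modules of length $2\ell m$, for $\ell\geq1$ and $\lambda\in k^\times$. Both $b$ and $\bb$ map the even part bijectively to the odd part, and $(\bb^{-1}b)^m$ acts at the vertex $0$ as a Jordan block of size $\ell$ with eigenvalue $\lambda$.
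\end{enumerate}
In (b) and (c), $\bb$ is injective on the even part except in $M^+_{2\ell}(u,i)$, where its kernel is $kx_0$. Hence:
\begin{itemize}
\item[$(*)$] $M^+_{2\ell}(u,i)$ is the only non-projective indecomposable module of length $2\ell$ having an element at the vertex of $L(u,i)$ that lies outside the radical and is killed by $\bb$. The same holds for $M^-_{2\ell}(u,i)$ and $b$.
\end{itemize}

Write $\core(M)$ for $M$ with its projective summands removed. The parameter $\lambda$ depends on the scaling of the arrows. Following the convention of \cite[Section 4]{EGST2}, we fix the arrows of $\Bb_{0,0}$, define $C_\lambda^\ell(0,0)$ by (c), and put
\begin{equation}\label{eq:convention}
C_\lambda^\ell(u,i)=\core\bigl(C_\lambda^\ell(0,0)\ot L(u,i)\bigr).
\end{equation}
We check in Proposition \ref{prop:translation} that these are exactly the band modules.

\begin{rmk}\label{rk:conventions}
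Our hypothesis on $k$ is that of \cite{EGST1}. It is implicit in \cite{EGST2}, where $n$ is inverted, and it is necessary: $G^d$ acts trivially on $M_2^+(0,0)\ot M_2^-(0,0)$, so this module cannot be projective if the characteristic divides $m$.

In those papers $u$ is written in $\zz_n$, but it enters only through $q^u$, so we read it modulo $d$. The part of $\D$ on which the central element $G^d$ has eigenvalues other than $1$ plays no role, because it is semisimple. Indeed, it has dimension $n(n-d)d^2$, and the computation \eqref{eq:verma} provides it with $n(n-d)$ simple modules of dimension $d$.
\end{rmk}

\subsection{The stable category}

We write $\sHom$ for stable homomorphisms and $M\simeq M'$ for a stable isomorphism, so $M\simeq M'$ if and only if $\core(M)\cong\core(M')$. As for any finite-dimensional Hopf algebra, tensoring is exact and preserves projectives. It therefore preserves distinguished triangles and commutes with $\Omega$ in the stable category, and the usual adjunction gives $\sHom(M\ot L,M')\cong\sHom(M,M'\ot L^*)$. Since $\D$ is quasi-triangular, $M\ot M'\cong M'\ot M$. We shall also use the following standard fact.
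\begin{itemize}
\item[$(**)$] If $M$ has no projective summand and $L$ is simple, then every non-zero map $M\to L$ or $L\to M$ is stably non-zero.
\end{itemize}
Otherwise $M$ would map onto the projective cover of $L$, or contain its injective envelope.

\section{Decomposition of tensor products with a simple module}\label{sec:simple}

Given non-projective simple modules $L(u,i)$ and $L(v,j)$ of dimensions $N$ and $N'$, put
\[
\I=\{\theta\in\zz\;;\;\max(0,N+N'-d)\leq\theta<\min(N,N')\}.
\]
The first result is the stable part of \cite[Theorem 4.1]{EGST1}. For completeness we prove it, by the classical Clebsch--Gordan recursion.

\begin{prop}\label{prop:CG}
We have $L(u,i)\ot L(v,j)\simeq\bigoplus_{\theta\in\I}L(u+v,i+j+\theta)$.
\end{prop}

\begin{proof}
For $1\leq N\leq d$, write $L_N(i)=L(1-N-2i,i)$. In the stable Green ring, let $c_N$ be the class of $L_N(0)$ and $g$ that of the one-dimensional module $L_1(1)$. Then $L_N(i)$ has class $g^ic_N$, and $c_1=1$, $c_d=0$. Put $c_0=0$.

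Let $2\leq N<d$, and let $x\in L_2(0)$ and $y\in L_N(0)$ be generators killed by $X$. Then $X$ kills $x\ot y$. It sends both $ax\ot y$ and $x\ot ay$ to multiples of $x\ot y$, so it also kills a non-zero combination of these two vectors. Thus $L_{N+1}(0)$ and $L_{N-1}(1)$ are composition factors of $L_2(0)\ot L_N(0)$, and by dimension there are no others. They lie in different blocks, as $1\not\equiv0,N+1\pmod d$. Therefore
\[
c_{N+1}=c_2c_N-gc_{N-1}\qquad(1\leq N<d).
\]
Use this recursion to define $c_N$ for $N>d$. Then
\[
c_Nc_{N'}=\sum_{\theta=0}^{\min(N,N')-1}g^\theta c_{N+N'-1-2\theta},\qquad c_{d+r}=-g^rc_{d-r}\quad(0\leq r\leq d).
\]
The first formula is a polynomial identity in $c_2$ and $g$, checked by substituting $c_N=(\alpha^N-\beta^N)/(\alpha-\beta)$ and $g=\alpha\beta$. The second follows from $c_d=0$ by induction on $r$. If $s=N+N'-d>0$, it shows that the terms with $0\leq\theta<s$ cancel under $\theta\leftrightarrow s-1-\theta$, a middle term being zero. The terms with $\theta\in\I$ remain. Multiplying by $g^{i+j}$ gives the result.
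\end{proof}

Let $S_p=L(0,\sigma_0^p(0))$, for $p\in\zz_{2m}$, be the simple $\Bb_{0,0}$-modules. They are one-dimensional for even $p$. As $S_1=L(0,1)$ has dimension $d-1$, the proposition gives $S_1\ot L(u,i)\simeq L(u,\sigma_u(i))$. By iteration,
\begin{equation}\label{eq:S}
S_p\ot L(u,i)\simeq L(u,\sigma_u^p(i)),\qquad S_p\ot S_{p'}\simeq S_{p+p'}.
\end{equation}

\begin{prop}\label{prop:translation}
Let $L=L(u,i)$ be non-projective.
\begin{enumerate}[(i)]
\item The functor $-\ot L$ is a stable equivalence from $\Bb_{0,0}$ to $\Bb_{u,i}$. It preserves the length of each non-projective indecomposable module and the vertices of its top and socle.
\item We have $M_{2\ell}^\pm(0,0)\ot L\simeq M_{2\ell}^\pm(u,i)$.
\item As $L$ varies, the modules \eqref{eq:convention} are exactly the band modules.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $M$ is a $\Bb_{0,0}$-module and $L'$ is a non-projective simple module, then $\core(M\ot L')$ lies in the block of $L'$: by \eqref{eq:S}, the component of $M\ot L'$ in any other block is filtered by projectives.

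By Proposition \ref{prop:CG}, the core of $L\ot L^*$ is semisimple. The multiplicity of $S_p$ in it is $\dim\sHom(S_p\ot L,L)$, which is $1$ for $p=0$ and $0$ otherwise. So $L\ot L^*\simeq\one\oplus T$, where $T$ is a sum of simple modules outside $\Bb_{0,0}$, and $\one$ is included by the map adjoint to $\mathrm{id}_L$. For $\Bb_{0,0}$-modules $M$ and $M'$, the first paragraph gives $\sHom(M,M'\ot T)=0$. Hence
\[
\sHom(M,M')\longrightarrow\sHom(M,M'\ot L\ot L^*)\cong\sHom(M\ot L,M'\ot L)
\]
is bijective, that is, the functor is fully faithful. Its essential image is a triangulated subcategory containing all simple $\Bb_{u,i}$-modules, so it is an equivalence. It matches the simple modules vertex by vertex, hence also tops and socles by $(**)$. It preserves lengths because the non-simple modules in our list have radical equal to socle.

(ii) Let $M=M^+_{2\ell}(0,0)$. Its submodule $M_2^+(0,0)$ has a generator $x$ of weight $(0,0)$ killed by $X$, and there is a map $\pi\colon M\to\one$ with $\pi(x)\neq0$. Let $y\in L$ be a generator of weight $(u,i)$ killed by $X$. Then $X(x\ot y)=0$, so $x\ot y$ defines a map $h\colon M_2^+(u,i)\to M\ot L$ with $(\pi\ot L)h\neq0$. This composite is stably non-zero by $(**)$. Therefore the component of $h$ in $U=\core(M\ot L)$ does not take values in $\rad U$. By (i), $U$ is indecomposable of length $2\ell$, and $(*)$ gives $U\cong M^+_{2\ell}(u,i)$. For the sign $-$, use vectors killed by $a$.

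(iii) By (ii) and \eqref{eq:S}, the equivalence matches the even-length strings of the two blocks bijectively. By (i), it therefore matches the bands having $\one$ in their top with those having $L$ in their top.
\end{proof}

\section{Decomposition of the tensor product of two modules of even length}\label{sec:even}

We now work in $\Bb_{0,0}$, and abbreviate $M^\pm_{2\ell}=M_{2\ell}^\pm(0,0)$ and $C_\lambda^\ell=C_\lambda^\ell(0,0)$. Let $\E$ be the class of non-projective indecomposable $\Bb_{0,0}$-modules of even length whose top lies at even vertices. It consists of the strings $M^\pm_{2\ell}(0,jd)$, which we say have \emph{type} $\pm$, and the bands $C_\lambda^\ell$, which have \emph{type} $\lambda$.

\begin{lemma}\label{lemma:criterion}
Let $F\in\E$, and let $0\to W\to E\xrightarrow{\pi}\one\to0$ be exact, with $W\simeq\Omega^{1-r}S_{\varepsilon r}$ for some $r\geq1$ and $\varepsilon=\pm1$. Consider the maps $S_p\ot F\to\one$, for all even $p$.
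\begin{enumerate}[(i)]
\item If they all factor through $\pi$, then $F\ot E\simeq F\oplus(F\ot W)$.
\item If no non-zero one factors through $\pi$, then $F\ot E\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\colon\one\to\Omega^{-1}W$ be the class of the extension. There is a distinguished triangle
\[
F\ot W\longrightarrow F\ot E\longrightarrow F\xrightarrow{F\ot\zeta}F\ot\Omega^{-1}W,
\]
so we must show that $F\ot\zeta$ is zero in case (i) and invertible in case (ii).

Put $J=\Omega^rS_{-\varepsilon r}$. By \eqref{eq:S} we may identify $\Omega^{-1}W\ot J$ with $\one$, and $-\ot J$ is a stable equivalence. Put $\eta=\zeta\ot J\colon J\to\one$, and represent $F\ot\eta$ by a module map
\[
\rho\colon F'\longrightarrow F,\qquad F'=\core(F\ot J)\simeq\Omega^r(F\ot S_{-\varepsilon r}).
\]
It is enough to show that $\rho$ is zero, respectively invertible.

The module $F'$ lies in $\E$ and has the same length as $F$. Indeed, tensoring with $S_{-\varepsilon r}$ preserves the length and moves the top by $r$ vertices, by Proposition \ref{prop:translation}(i). Each of the $r$ syzygies also preserves the length, as the projective cover is twice as long, and changes the parity of the top, as the old top is the new socle.

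For any map $\varphi\colon M\to\one$, functoriality of the tensor product gives
\[
\varphi\circ(M\ot\eta)=\varphi\ot\eta=\eta\circ(\varphi\ot J)=(\zeta\varphi)\ot J .
\]
This is stably zero if and only if $\zeta\varphi=0$, that is, if and only if $\varphi$ factors through $\pi$. Take $\varphi=S_{-p}\ot\psi$, where $p$ is even and $\psi\colon F\to S_p$ is any map. Cancelling the invertible module $S_{-p}$ and using $(**)$, we obtain
\[
\psi\rho=0\quad\Longleftrightarrow\quad S_{-p}\ot\psi\text{ factors through }\pi .
\]
The kernels of the non-zero maps $\psi$ are the maximal submodules of $F$. In case (i), the image of $\rho$ therefore lies in $\rad F$. This lies at odd vertices, whereas $F'$ is generated at even vertices, so $\rho=0$. In case (ii), the image lies in no maximal submodule. So $\rho$ is surjective, and it is bijective because the lengths agree.
\end{proof}

The hypotheses of this criterion can be checked on representations of the quiver, with no reference to tensor products.

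\begin{lemma}\label{lemma:maps}
Let $E$ be one of $M^\pm_{2\ell}$, $C_\lambda^\ell$, and let $2r$ be its length. Put $\varepsilon=1$ if $E$ has type $+$, and $\varepsilon=-1$ otherwise. There is a surjection $\pi\colon E\to\one$ with kernel $\Omega^{1-r}S_{\varepsilon r}$ such that, for every $F\in\E$:
\begin{enumerate}[(i)]
\item if $F$ has the type of $E$ and length at most $2r$, every map $F\to\one$ factors through $\pi$;
\item if $F$ has a different type, then $\Hom(F,E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry $p\mapsto-p$, $b\leftrightarrow\bb$ of the quiver and relations exchanges the types $+$ and $-$ and permutes the bands. We may therefore assume that $E=M^-_{2\ell}$ or $E=C^\ell_\lambda$. Put
\[
f=z^\ell\quad\text{or}\quad f=(z^m-\lambda)^\ell
\]
respectively, so that $\deg f=r$, and let $R=k[z]/(f)$. By Subsection \ref{subsec:list}, we can take the even and odd parts of $E$ to be two copies of $R$, with $\bb$ the identity and $b$ multiplication by $z$. Here $z^j$ lies at the vertex $2(j+1-r)$ in the even part, and at the preceding vertex in the odd part.

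Let $\pi$ be the coefficient of $z^{r-1}$ on the even part, in the basis $1,\dots,z^{r-1}$. Its kernel has generators $1,\dots,z^{r-2}$ in the even part and socle $1,\dots,z^{r-1}$ in the odd part. It is the zigzag with socle at the vertices $1-2r,3-2r,\dots,-1$, namely $\Omega^{1-r}S_{-r}$.

If $F$ has type $+$, its generators satisfy $\bb x_0=0$ and $\bb x_j=bx_{j-1}$. Since $\bb$ is injective on the even part of $E$, a map $F\to E$ kills $x_0,x_1,\dots$ in turn, and so is zero.

Otherwise $\bb$ identifies the even part $F_\ev$ of $F$ with the odd part, and $z=\bb^{-1}b$ acts on $F_\ev$. The maps $F\to E$ are then the $k[z]$-linear maps $F_\ev\to R$ that preserve vertices. The space $F_\ev$ is killed by $f'=z^t$ if $F$ is a string of length $2t$, and by $f'=(z^m-\mu)^t$ if $F=C_\mu^t$.

In case (ii), $f'$ and $f$ are coprime, so there is no non-zero map. In case (i), $f'$ divides $f$, so $F_\ev$ is an $R$-module. View a map $\varphi\colon F\to\one$ as a linear form on $F_\ev$. The pairing $(y,y')\mapsto\pi(yy')$ on $R$ is non-degenerate, so there is a unique map $h\colon F_\ev\to R$ with
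\[
\pi\bigl(y\,h(x)\bigr)=\varphi(yx)\qquad(x\in F_\ev,\ y\in R).
\]
It is $R$-linear by uniqueness, and it preserves vertices because $\pi$ and $\varphi$ are both supported at the vertex $0$. Taking $y=1$ gives $\pi h=\varphi$.
\end{proof}

\begin{theo}\label{thm:even}
The modules $M^\pm_{2\ell}$ and $C^\ell_\lambda$ have the following properties.
\begin{enumerate}[(i)]
\item The tensor product of two of them of different types is projective.
\item $\Omega M^\pm_{2\ell}\simeq M^\pm_{2\ell}\ot S_{\mp1}$ and $\Omega C_\lambda^\ell\simeq C_\lambda^\ell\ot S_1\simeq C_\lambda^\ell\ot S_{-1}$.
\item If $t\leq\ell$, then
\[
M^\pm_{2t}\ot M^\pm_{2\ell}\simeq M^\pm_{2t}\ot(\one\oplus S_{\pm(2\ell-1)}),\qquad
C_\lambda^t\ot C_\lambda^\ell\simeq C_\lambda^t\ot(\one\oplus S_1).
\]
\end{enumerate}
\end{theo}

\begin{proof}
Let $F$ and $E$ be two of these modules. Lemma \ref{lemma:maps} supplies the hypotheses of Lemma \ref{lemma:criterion} as soon as the modules $S_p\ot F$, for even $p$, have the same type and length as $F$. If $F$ is a string, this holds by Proposition \ref{prop:translation}(ii). So (i) is true whenever one factor is a string.

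Now tensor the exact sequence $0\to S_{\pm1}\to M_2^\pm\to\one\to0$ with one of our modules $Y$ whose type differs from that of $M_2^\pm$. The middle term becomes projective, so $\Omega Y\simeq Y\ot S_{\pm1}$. This proves (ii). In particular $S_p\ot C_\lambda^t\cong C_\lambda^t$ for even $p$. Thus the lemmas also apply when $F$ is a band, which completes (i).

Finally, let $F$ have the type of $E$ and be no longer than $E$, and take $r$ and $\varepsilon$ as in Lemma \ref{lemma:maps}. By (ii) we have $\Omega^{-1}F\simeq F\ot S_\varepsilon$. The two lemmas give
\[
F\ot E\simeq F\oplus\Omega^{1-r}(F\ot S_{\varepsilon r})\simeq F\oplus(F\ot S_{\varepsilon(2r-1)}).
\]
For strings $r=\ell$, and for bands only the parity of the subscript matters. This proves (iii).
\end{proof}

\section{Description of the stable Green ring}\label{sec:table}

Fix non-projective simple modules $L(u,i)$ and $L(v,j)$, let $\I$ be as in Section \ref{sec:simple}, and put $w=u+v$. When $Y$ is one of the symbols $\Omega^sL$, $M^\pm_{2\ell}$, $C_\lambda^\ell$, and $p\in\zz$, write
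\[
Y\langle p\rangle=\bigoplus_{\theta\in\I}Y\bigl(w,\sigma_w^p(i+j+\theta)\bigr).
\]

\begin{theo}[{\cite[Table 1]{EGST2}}]\label{thm:main}
The product in the commutative stable Green ring of $\D(\Lambda_{n,d})$ is given by the following table, for all $s,s'\in\zz$, all $t,\ell\geq1$ and all $\lambda,\mu\in k^\times$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{|l|l|l|}
\hline
\text{Tensor product}&\text{Core}&\text{Condition}\\
\hline\hline
\Omega^sL(u,i)\ot\Omega^{s'}L(v,j)&\Omega^{s+s'}L\langle0\rangle&\\
\Omega^sL(u,i)\ot M^\pm_{2\ell}(v,j)&M^\pm_{2\ell}\langle\mp s\rangle&\\
\Omega^sL(u,i)\ot C^\ell_\lambda(v,j)&C^\ell_\lambda\langle0\rangle&s\text{ even}\\
\Omega^sL(u,i)\ot C^\ell_\lambda(v,j)&C^\ell_\lambda\langle1\rangle&s\text{ odd}\\
\hline
M^\pm_{2t}(u,i)\ot M^\pm_{2\ell}(v,j)&M^\pm_{2t}\langle0\rangle\oplus M^\pm_{2t}\langle\pm(2\ell-1)\rangle&t\leq\ell\\
C^t_\lambda(u,i)\ot C^\ell_\lambda(v,j)&C^t_\lambda\langle0\rangle\oplus C^t_\lambda\langle1\rangle&t\leq\ell\\
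\hline
M^+_{2t}(u,i)\ot M^-_{2\ell}(v,j)&0&\\
M^\pm_{2t}(u,i)\ot C^\ell_\lambda(v,j)&0&\\
C^t_\lambda(u,i)\ot C^\ell_\mu(v,j)&0&\lambda\neq\mu\\
\hline
\end{array}
\]
\end{theo}

\begin{proof}
For each symbol $Y$ we have $Y(u,i)\simeq Y(0,0)\ot L(u,i)$. This holds for syzygies because tensoring commutes with $\Omega$, for strings by Proposition \ref{prop:translation}, and for bands by \eqref{eq:convention}. So for two symbols $Y$ and $Y'$, and with $Q=L(u,i)\ot L(v,j)$, Proposition \ref{prop:CG} and \eqref{eq:S} give
\[
Y(u,i)\ot Y'(v,j)\simeq Y(0,0)\ot Y'(0,0)\ot Q,\qquad Y(0,0)\ot S_p\ot Q\simeq Y\langle p\rangle .
\]
It remains to substitute the value of $Y(0,0)\ot Y'(0,0)$. For the first four rows it is $\Omega^sY'(0,0)$, which for strings and bands is given by Theorem \ref{thm:even}(ii). The next two rows follow from Theorem \ref{thm:even}(iii), and the last three from Theorem \ref{thm:even}(i).
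\end{proof}

\section{Application to endotrivial and algebraic modules}\label{sec:applications}

A module $M$ is \emph{endotrivial} if $M\ot M^*\simeq\one$, and \emph{algebraic} if its tensor powers involve only finitely many indecomposable summands up to isomorphism. Both classifications are read off from the table, as in \cite[Section 6]{EGST2}.

\begin{cor}
A non-projective indecomposable module is endotrivial exactly when it is $\Omega^sL$ with $s\in\zz$ and $L$ simple of dimension $1$ or $d-1$. It is algebraic exactly when it is simple or has even length.
\end{cor}

\begin{proof}
The modules of even length span an ideal not containing $\one$, so they are not endotrivial. If $M=\Omega^sL$ and $\dim L=N$, then $M\ot M^*\simeq L\ot L^*$ has $|\I|=\min(N,d-N)$ non-projective summands, one of which is $\one$. This gives the first statement.

The non-projective summands of the powers of $L(u,i)$, $M^\pm_{2\ell}(u,i)$ or $C^\ell_\lambda(u,i)$ differ from that module only in the label $(u,i)$, so they are finite in number. The $t$-th power of $\Omega^sL$ has an indecomposable summand of length $2|s|t+1$, which is unbounded if $s\neq0$.
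\end{proof}

\begin{thebibliography}{EGST2}

\bibitem[B]{B} D.J. Benson, \emph{Representations and cohomology II: Cohomology of groups and modules}, Cambridge Stud. Adv. Math. 31, Cambridge University Press, 1991.

\bibitem[C]{C} J.F. Carlson, \emph{Products and projective resolutions}, Proc. Sympos. Pure Math. 47, Part 1, Amer. Math. Soc., 1987.

\bibitem[CMS]{CMS} H.-X. Chen, H.S.E. Mohammed and H. Sun, \emph{Indecomposable decomposition of tensor products of modules over Drinfeld doubles of Taft algebras}, arXiv:1503.04393.

\bibitem[EGST1]{EGST1} K. Erdmann, E.L. Green, N. Snashall and R. Taillefer, \emph{Representation theory of the Drinfeld doubles of a family of Hopf algebras}, J. Pure Appl. Algebra 204 (2006), 413--454; arXiv:math/0410017.

\bibitem[EGST2]{EGST2} K. Erdmann, E.L. Green, N. Snashall and R. Taillefer, \emph{Stable Green ring of the Drinfeld doubles of the generalised Taft algebras (corrections and new results)}, Algebr. Represent. Theory 22 (2019); arXiv:1609.03831.

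\bibitem[KS]{KS} H. Kondo and Y. Saito, \emph{Indecomposable decomposition of tensor products of modules over the restricted quantum universal enveloping algebra associated to $\mathfrak{sl}_2$}, arXiv:0901.4221.

\bibitem[SMLC]{SMLC} H. Sun, H.S.E. Mohammed, W. Lin and H.-X. Chen, \emph{Green rings of Drinfeld doubles of Taft algebras}, arXiv:1709.08769.

\end{thebibliography}

\end{document}
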